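# A deterministic 1.444-approximation for weighted Nash social welfare

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time $1.444$-approximation for Nash social welfare with additive valuations and arbitrary weights. The best previous ratio was $e^{1/e}+\varepsilon$, where $e^{1/e}=1.44466\ldots$ is the integrality gap of the configuration LP. Our algorithm perturbs the objective of a compact relaxation by one sign per agent and applies Shmoys–Tardos rounding. The analysis avoids the integrality gap by mixing a fractional solution with the unknown integral optimum.

## 1. Introduction

We are given agents $I$, items $J$, rational weights $w_i>0$ with $\sum_i w_i=1$, and rational values $v_{ij}\ge 0$. Write $v_i(S)=\sum_{j\in S}v_{ij}$. The goal is to find a partition $(S_i)_{i\in I}$ of $J$ maximizing
$$\mathrm{NSW}=\prod_{i\in I} v_i(S_i)^{w_i}.$$
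Let $\mathrm{OPT}$ be the maximum.

### Previous results

* **Arbitrary weights.** The best known ratio is $e^{1/e}+\varepsilon$, obtained by Feng and Li [7] from the configuration LP (see also the recent account in [4]). Feng, Hu and Li [6] obtain the same ratio from a compact convex program. Bei, Feng, Hu, Li and Zhang [3] proved that the configuration LP has integrality gap $e^{1/e}$. Hence no analysis that compares only with the value of either relaxation can do better.
* **Equal weights.** Barman, Krishnamurthy and Vaish [2] obtained $e^{1/e}+\varepsilon$. Viswanathan [11] recently gave a randomized $(e^{1/e}-c)$-approximation. His theorem leaves $c>0$ unspecified, and the analysis gains from deviations of order $10^{-10}$ from the tight case. It compares with the configuration LP, so by [3] it cannot extend to arbitrary weights.
* **Hardness.** Ratios below $\sqrt{8/7}\approx1.069$ are NP-hard [8], and ratios below $(81/65)^{1/3}\approx1.076$ are Unique-Games-hard [12].

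### New result

**Theorem 1.** *For additive valuations and arbitrary weights, there is a deterministic polynomial-time algorithm that finds an allocation with $\mathrm{NSW}\ge \mathrm{OPT}/1.444$.*

The numerical gain is small, about $6.7\cdot10^{-4}$. However, it is the first improvement on $e^{1/e}$ for the weighted problem, and it shows that the integrality gap of the configuration LP is not the approximation threshold. For equal weights, it improves on [11] by giving a much larger, explicit gain with a deterministic algorithm.

### Idea of the proof

Shmoys–Tardos rounding loses $e^{1/e}$ when an agent fractionally holds mass $1-1/e$ of very valuable items together with some small ones. It loses less if the agent moves towards either kind of item. Viswanathan [11], following work on budgeted allocation [9], creates this movement by dependent rounding. We create it differently.

We construct concave lower bounds $G_i^\lambda$ on the expected log-utility of agent $i$ after rounding. Positive $\lambda$ favours small items and negative $\lambda$ favours large ones. The algorithm chooses the signs of the parameters at random and maximizes the resulting bound.

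To show that the maximum is large, we construct a witness between the fractional solution of [6] and an optimal allocation. In the witness, each agent moves in a direction correlated with its own sign. An agent's move disturbs other agents, and the disturbance can travel along arbitrarily long chains. Our main tool, Lemma 6, uses two random walks to pass the disturbance along, so that its cost is smaller than the gain from the correlation.

## 2. The algorithm

We assume $\mathrm{OPT}>0$, which can be tested by bipartite matching, and we ignore items that nobody values. Fix $\varepsilon=10^{-6}$. Let $\mathcal P$ be the set of vectors $y\ge0$, indexed by the pairs $(i,j)$ with $v_{ij}>0$, such that
$$\sum_i y_{ij}=1\quad(j\in J),\qquad \sum_j y_{ij}\ge1\quad(i\in I).$$

We start from an approximately optimal solution of the convex relaxation of Feng, Hu and Li.

**Fact 2** ([6, Section 3]). *In polynomial time one can compute $x\in\mathcal P$ and numbers $h_i>0$ with the following properties. The shares $\sigma_{ij}=\min\{v_{ij}/h_i,1\}$ satisfy $\sum_jx_{ij}\sigma_{ij}=1$ for every $i$. The numbers*
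$$f_i=\ln h_i+\sum_{j:\,v_{ij}>h_i}x_{ij}\ln\frac{v_{ij}}{h_i}=\sum_jx_{ij}\,\sigma_{ij}\ln\frac{v_{ij}}{\sigma_{ij}}$$
*satisfy $\sum_iw_if_i\ge\ln\mathrm{OPT}-\varepsilon$.*

The second expression for $f_i$ follows from $\sum_jx_{ij}\sigma_{ij}=1$. It has the form of the objective of Cole et al. [5].

For $|\lambda|\le1/9$, put $\mu=e^{\lambda-1}$, so that $0.329<\mu<0.412$. Define the continuous increasing function
$$\Omega_\lambda(u)=\begin{cases}\mu u,&0<u\le1,\\ \min\{\mu+\ln u,\ \ln(1+u)\},&u\ge1.\end{cases}$$
For $y\in\mathcal P$ and $m>0$, let
$$g_i^\lambda(y,m)=\ln m-\mu+\sum_jy_{ij}\,\Omega_\lambda(v_{ij}/m),\qquad G_i^\lambda(y)=\inf_{m>0}g_i^\lambda(y,m).$$

**Proposition 3.** *Given rational numbers $\lambda_i\in[-\frac19,\frac19]$, one can find in deterministic polynomial time an allocation with*
$$\ln\mathrm{NSW}\ge\sup_{y\in\mathcal P}\sum_iw_iG_i^{\lambda_i}(y)-\varepsilon .$$

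We prove this in Section 3.

Call a random vector of signs $\pm1$ *admissible* if its coordinates are uniform and 4-wise independent, and its distribution is invariant under negating the whole vector. One can construct in polynomial time a multiset $\Xi\subseteq\{\pm1\}^I$ whose uniform distribution is admissible: take a 4-wise independent sample space [1] and adjoin the negation of each vector. Admissibility is preserved by deleting coordinates and by negating a fixed set of coordinates.

**Algorithm.** Let $\alpha=0.08$ and $\beta=0.00708$.

1. Compute $x$ and $\sigma$ as in Fact 2, and set
$$s_i=\sum_{j:\,\sigma_{ij}\le2/3}x_{ij}\sigma_{ij}\in[0,1].$$
2. For each $\xi\in\Xi$, apply Proposition 3 with
$$\lambda_i=\alpha\xi_i+\beta(2s_i-1).$$
3. Return an allocation whose $\ln \mathrm{NSW}$ is within $\varepsilon$ of the best one found.

Since $\alpha+\beta<1/9$, Proposition 3 applies, and the algorithm runs in polynomial time.

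## 3. The lower bounds $G_i^\lambda$

**Lemma 4.** *Let $S$ be a nonempty set of items with positive values $v_j$, and let $m>0$ satisfy*
$$v(S)-\max_{j\in S}v_j\le m\le v(S).\tag{1}$$
*Then $\ln v(S)\ge\ln m-\mu+\sum_{j\in S}\Omega_\lambda(v_j/m)$.*

*Proof.* Scale so that $m=1$. Let $u$ be the value of a largest item and $R$ the total value of the others. By (1), $\max\{0,1-u\}\le R\le1$. In particular, the other items contribute exactly $\mu R$ to the sum. So we must show
$$\ln(u+R)+\mu(1-R)\ge\Omega_\lambda(u).$$
The left side is concave in $R$, so it suffices to check the endpoints.

At $R=\max\{0,1-u\}$, the left side is $\mu u$ if $u\le1$ and $\mu+\ln u$ if $u\ge 1$. At $R=1$ it is $\ln(1+u)$. This is at least $\Omega_\lambda(u)$ by definition if $u\ge1$, and because $\ln(1+u)\ge u\ln2\ge\mu u$ if $u\le1$. ∎

*Proof of Proposition 3.* We use Shmoys–Tardos rounding [10], as in [7]. Let $y\in\mathcal P$. For each agent, sort its fractional items by nonincreasing value. Cut them into consecutive groups of mass one, splitting items where necessary, with possibly a last group of smaller mass. Each agent has at least one full group.

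This gives a fractional matching between groups and items. In polynomial time, write it as a convex combination of polynomially many integral matchings within its support. We obtain a random allocation $(S_i)$ with $\Pr[j\in S_i]=y_{ij}$. Each agent receives exactly one item from each of its full groups and at most one from its partial group.

Let $m_i$ be the sum, over the full groups of $i$, of the least value in the group. Then $v_i(S_i)\ge m_i$ always. The item received from any group after the first is worth at most the least value in the preceding group. Hence (1) always holds for $S_i$ and $m_i$, and Lemma 4 gives
$$\mathbb E\ln v_i(S_i)\ge g_i^{\lambda_i}(y,m_i).\tag{2}$$
Moreover $m_i\in[\ell_i,v_i(J)]$, where $\ell_i$ is the least positive value of agent $i$.

We now discretize as in [6]. Put $\delta=\varepsilon/4$. Let $\Gamma_i$ consist of the numbers $\ell_i(1+\delta)^k$ for $k=0,1,\ldots$, up to the first one that is at least $v_i(J)$. Solve the polynomial-size linear program
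$$\max\Big\{\sum_iw_i\theta_i:\ y\in\mathcal P,\ \ \theta_i\le g_i^{\lambda_i}(y,m)\ \text{ for all } i\in I,\ m\in\Gamma_i\Big\}.$$
Its value is at least the supremum in the proposition.

Round an optimal $y$ as above, and choose $m\in\Gamma_i\cap[m_i,(1+\delta)m_i]$. Since $\Omega_{\lambda_i}$ is increasing,
$$\theta_i\le g_i^{\lambda_i}(y,m)\le g_i^{\lambda_i}(y,m_i)+\delta .$$
By (2), some allocation in the decomposition has $\ln\mathrm{NSW}\ge\sum_iw_i\theta_i-\delta$.

To work in finite precision, approximate each coefficient of $g_i^{\lambda_i}(\cdot,m)$ within $\delta/(|J|+1)$. This loses at most $2\delta$. Selecting the best allocation in the decomposition to accuracy $\delta$ brings the total loss to at most $\varepsilon$. ∎

The next lemma relates $\Omega_\lambda$ to shares.

**Lemma 5.** *For $|\lambda|\le1/9$ and all $u>0$,*
$$\Omega_\lambda(u)-\sigma\ln\frac u\sigma\ \ge\ \begin{cases}\lambda\sigma&\text{whenever }0<\sigma\le8/9,\\ (1-\sigma)/9&\text{whenever }2/3\le\sigma\le1.\end{cases}$$

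*Proof.* We check the three expressions that define $\Omega_\lambda$.

First suppose $u\le1$. The inequality $t\ge1+\ln t$ at $t=\mu u/\sigma$ gives
$$\mu u-\sigma\ln(u/\sigma)\ge\sigma(1+\ln\mu)=\lambda\sigma.$$
If $\sigma\ge2/3$, then $\sigma>\mu$, so the left side is decreasing in $u$ on $(0,1]$. It is therefore at least
$$\mu+\sigma\ln\sigma\ge0.329-0.271>\tfrac1{27}\ge\tfrac{1-\sigma}9 .$$

Next, $\mu+\ln u-\sigma\ln(u/\sigma)$ is nondecreasing in $u$. So for $u\ge1$, both bounds for this expression follow from the case $u=1$.

Finally, for $\sigma<1$, concavity of the logarithm gives
$$\ln(1+u)-\sigma\ln\frac u\sigma\ge(1-\sigma)\ln\frac1{1-\sigma}\ge\sigma(1-\sigma).$$
The outer inequality also holds for $\sigma=1$. Now $\sigma(1-\sigma)\ge\sigma/9\ge\lambda\sigma$ if $\sigma\le8/9$, and $\sigma(1-\sigma)\ge(1-\sigma)/9$ if $\sigma\ge2/3$. ∎

## 4. A mixing lemma

Consider a finite directed multigraph, with loops allowed. Each node $p$ has a probability distribution on its incoming arcs and another on its outgoing arcs. No relation between these distributions is assumed. For a vector $z$ indexed by arcs, let $\mathrm{in}_p$ and $\mathrm{out}_p$ be the averages of $z$ under the two distributions at $p$.

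**Lemma 6.** *Let $T$ be a set of marked nodes, and let $\eta\in\{\pm1\}^T$ be admissible. There is a vector $z$, each coordinate of which is a homogeneous linear function of $\eta$, with the following properties.*

* *(a) For every arc $a$, $|z_a|\le1$ always.*
* *(b) At each unmarked node $p$, $\mathrm{in}_p=\mathrm{out}_p$.*
* *(c) At each marked node $p$, $\mathbb E[\eta_p\,\mathrm{in}_p]\ge\frac18$ and $\mathbb E[\eta_p\,\mathrm{out}_p]\ge\frac18$.*
* *(d) At each marked node $p$, the forms $U=\frac12(\mathrm{out}_p+\mathrm{in}_p)$ and $D=\frac12(\mathrm{out}_p-\mathrm{in}_p)$ satisfy*
$$|U|+7|D|\le1\ \text{ always},\qquad \mathbb E(U\pm7D)^2\le\frac17,\qquad \mathbb ED^2\le\frac1{896}.\tag{3}$$

*Proof.* Let $P$ be the transition matrix of the forward walk, which samples an outgoing arc and moves to its head. For $t\in T$, let $K_t$ be the number of visits to marked nodes strictly before the first visit to $t$. The starting position counts as a visit, and $K_t=\infty$ if $t$ is never visited. Define
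$$H(p,t)=\mathbb E_{\text{walk from }p}\big[(3/4)^{K_t}\big].$$
Then $H(t,t)=1$. For $p\ne t$, conditioning on the first step gives
$$H(p,t)=\begin{cases}(PH)(p,t),&p\notin T,\\ \frac34(PH)(p,t),&p\in T.\end{cases}\tag{4}$$

Along any trajectory, the finite values among the $K_t$ are distinct. Summing geometric series, and using Jensen's inequality for the second bound, we get
$$\sum_{t\in T}H(p,t)\le4,\qquad\sum_{t\in T}H(p,t)^2\le\frac{16}7.\tag{5}$$
The rows of $PH$ are convex combinations of rows of $H$, so they satisfy (5) too.

Define $P'$ and $H'$ in the same way for the backward walk, which samples an incoming arc and moves to its tail. For $t\in T$, let $r_t=(PH)(t,t)$ and $r'_t=(P'H')(t,t)$. Both lie in $[0,1]$. Put
$$\kappa_t=\frac14\Big(1-\frac34\max\{r_t,r_t'\}\Big),\qquad c_t=\frac{\kappa_t}{1-\frac34r_t},\qquad c'_t=\frac{\kappa_t}{1-\frac34r'_t}.$$
Then $0<\kappa_t\le c_t,c_t'\le\frac14$. Define
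$$\phi_p=\sum_{t\in T}c_tH(p,t)\eta_t,\qquad \phi'_p=\sum_{t\in T}c'_tH'(p,t)\eta_t,\qquad \psi=P\phi,\qquad\psi'=P'\phi'.$$

Each of $\phi_p,\phi'_p,\psi_p,\psi'_p$ is a linear form in $\eta$ with nonnegative coefficients. By (5), each has absolute value at most $1$ and second moment at most $1/7$. By (4) and the choice of $c_t$ and $c_t'$,
$$\begin{aligned}\phi_p&=\psi_p,&\phi'_p&=\psi'_p&&(p\notin T),\\ \phi_p&=\tfrac34\psi_p+\kappa_p\eta_p,\quad&\phi'_p&=\tfrac34\psi'_p+\kappa_p\eta_p\quad&&(p\in T).\end{aligned}\tag{6}$$

For each arc $a$, set $z_a=\frac12\big(\phi'_{\mathrm{tail}(a)}+\phi_{\mathrm{head}(a)}\big)$. This satisfies (a). Also
$$\mathrm{out}_p=\tfrac12(\phi'_p+\psi_p),\qquad \mathrm{in}_p=\tfrac12(\psi'_p+\phi_p),$$
so (b) follows from (6).

For (c), the coefficient of $\eta_p$ in $2\,\mathrm{out}_p$ is $c'_p+r_pc_p$. If $r_p'\ge r_p$, then $c'_p=\frac14$. Otherwise $c_p=\frac14$ and $c'_p\ge\kappa_p=\frac14(1-\frac34r_p)$. In both cases the coefficient is at least $\frac14$. The argument for $\mathrm{in}_p$ is symmetric.

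For (d), the terms $\kappa_p\eta_p$ cancel in $D$, and (6) gives
$$D=\frac{\psi_p-\psi'_p}{16},\qquad U+7D=\frac{\phi_p+\psi_p}2,\qquad U-7D=\frac{\phi'_p+\psi'_p}2.$$
The first two bounds in (3) follow. Since all coefficients are nonnegative, $\mathbb E[\psi_p\psi_p']\ge0$. Hence $\mathbb ED^2\le\frac{2}{7\cdot256}=\frac1{896}$. ∎

The next lemma bounds the cost of correcting the imbalance $D$.

**Lemma 7.** *Let $U$ and $D$ be homogeneous linear forms in an admissible sign vector, and suppose they satisfy (3). Put $A=\frac12(1+U+D)$ and $B=\frac12(1+U-D)$. Then $A,B\ge 0$ and, reading $0/0$ as $1$,*
$$\frac34\le\frac AB\le\frac43,\qquad \mathbb E\Big[A\ln\frac AB\Big]\le0.00146 .$$

*Proof.* Nonnegativity follows from (3). If $|U|=1$, then $D=0$ and $A=B$. Such outcomes contribute nothing, and we read the fractions with numerator $D^2$ or $W^2$ below as zero on them.

On all other outcomes, $\rho=D/(1+U)$ satisfies $|\rho|\le\frac17$, so $A/B=(1+\rho)/(1-\rho)\in[\frac34,\frac43]$. Moreover,
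$$A\ln\frac AB=(1+U)\Big[\rho+\rho^2+(1+\rho)\Big(\frac{\rho^3}3+\frac{\rho^5}5+\cdots\Big)\Big].$$
The last term in the brackets is nonpositive for $\rho\le0$. For $0\le\rho\le\frac17$, it is at most $\frac{\rho^3}{3(1-\rho)}\le\frac{\rho^2}{18}$. Using $\mathbb ED=0$ and then the symmetry $(U,D)\mapsto(-U,-D)$, we obtain
$$\mathbb E\Big[A\ln\frac AB\Big]\le\frac{19}{18}\,\mathbb E\frac{D^2}{1+U}=\frac{19}{18}\,\mathbb E\frac{D^2}{1-U^2}.\tag{7}$$

Put $W=7D$, so that $|W|\le1-|U|$. On $[0,1]$, the function $u^2(1-u)/(1+u)$ is maximized at $u=(\sqrt5-1)/2$, where its value is $0.0901\ldots<\frac1{11}$. Therefore
$$\frac{W^2}{1-U^2}=W^2+W^2U^2+U^4\,\frac{W^2}{1-U^2}\le W^2+W^2U^2+\frac{U^2}{11}.$$

Let $X=\mathbb EW^2$, $Y=\mathbb EU^2$ and $Z=\mathbb E[UW]$. By (3),
$$X\le\tfrac7{128},\qquad X+Y+2|Z|\le\tfrac17 .$$
In particular, $|Z|<\frac1{11}$. If $u_t$ and $\omega_t$ are the coefficients of $U$ and $W$, then 4-wise independence gives
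$$\mathbb E[W^2U^2]=XY+2Z^2-2\sum_tu_t^2\omega_t^2\le XY+\tfrac{2}{11}|Z|.$$
Hence
$$\mathbb E\frac{W^2}{1-U^2}\le X+XY+\frac{Y+2|Z|}{11}\le X+\Big(X+\frac1{11}\Big)\Big(\frac17-X\Big).$$
The right side is increasing on $[0,\frac7{128}]$ and is less than $0.0676$ at $X=\frac7{128}$. So (7) is at most $\frac{19}{18}\cdot\frac{0.0676}{49}<0.00146$. ∎

## 5. Proof of Theorem 1

Let $\xi$ be uniform on $\Xi$, and let $x,\sigma,s_i,\lambda_i$ be as in the algorithm. We construct $y=y(\xi)\in\mathcal P$ such that every agent satisfies
$$\mathbb E\,G_i^{\lambda_i}(y)\ge\tfrac12f_i+\tfrac12\ln v_i(O_i)-0.367412,\tag{8}$$
where $(O_i)$ is a fixed optimal allocation. The vector $y$ is used only in the analysis.

By optimality, $v_{ij}>0$ for all $j\in O_i$. For $j\in O_i$, put $\tau_j=v_{ij}/v_i(O_i)$. Set $q_i=1$ if $\tau_j\le2/3$ for all $j\in O_i$, and $q_i=0$ otherwise. Let $\Delta_i=|q_i-s_i|$.

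### 5.1 The exchange graph

Agent $i$ has a *small node* of size $s_i$ and a *large node* of size $1-s_i$. Nodes of size zero are omitted. Write $d_p$ for the size of node $p$. Among the items with $x_{ij}>0$, the small node *holds* those with $\sigma_{ij}\le2/3$, and the large node holds the rest. Thus $d_p=\sum_{j\text{ held by }p}x_{ij}\sigma_{ij}$.

Suppose a node $p$ of agent $i$ holds an item $j\in O_k$, where possibly $k=i$. For each node $p'$ of agent $k$, create an arc $a$ from $p$ to $p'$ with label $j$ and mass $\nu_a=x_{ij}d_{p'}$. The arcs labelled $j$ have total mass $\sum_ix_{ij}=1$.

Give this arc probability $\nu_a\sigma_{ij}/d_p$ among the arcs leaving $p$, and probability $\nu_a\tau_j/d_{p'}=x_{ij}\tau_j$ among the arcs entering $p'$. At every node, each of these two families of probabilities sums to one.

Mark the nodes as follows.

* If $q_i=1$, mark the large node of $i$ and give it the sign $\eta=\xi_i$.
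* If $q_i=0$, mark the small node of $i$ and give it the sign $\eta=-\xi_i$.

The marked node has size $\Delta_i$. If $\Delta_i=0$, agent $i$ has no marked node, and all terms below with a factor $\Delta_i$ are zero. The graph and the marked set do not depend on $\xi$. Let $z$ be given by Lemma 6.

### 5.2 The witness

A *piece* consists of an item, a mass and a share. Its *load* is its mass times its share. Each arc $a$ as above creates two pieces of item $j$:

* an *old piece* at its tail, with mass $\nu_a(1-z_a)/2$ and share $\sigma_{ij}$;
* a *new piece* at its head, with mass $\nu_a(1+z_a)/2$ and share $\tau_j$.

Let $y_{ij}$ be the total mass of the pieces of item $j$ at the nodes of agent $i$. Then $y\ge0$ by Lemma 6(a), and $\sum_iy_{ij}=1$.

At a node $p$, the old pieces have total load $d_p(1-\mathrm{out}_p)/2$, and the new pieces have total load $d_p(1+\mathrm{in}_p)/2$. At an unmarked node these add up to $d_p$, by Lemma 6(b). At the marked node $p$ of agent $i$, we restore this equality by rescaling some shares, leaving all masses unchanged.

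* If $q_i=1$, put $A_i=(1+\mathrm{out}_p)/2$ and $B_i=(1+\mathrm{in}_p)/2$. Multiply the shares of the new pieces at $p$ by $A_i/B_i$.
* If $q_i=0$, put $A_i=(1-\mathrm{in}_p)/2$ and $B_i=(1-\mathrm{out}_p)/2$. Multiply the shares of the old pieces at $p$ by $A_i/B_i$.

In both cases, the load of the rescaled pieces changes from $\Delta_iB_i$ to $\Delta_iA_i$, and the total load at $p$ becomes $d_p$. Apply Lemma 7 to $(U,D)$ in the first case and to $(-U,D)$ in the second. Together with Lemma 6(c), this gives
$$\mathbb EA_i=\mathbb EB_i=\frac12,\qquad\mathbb E[\xi_iA_i]\ge\frac1{16},\qquad\mathbb E\Big[A_i\ln\frac{A_i}{B_i}\Big]\le0.00146.\tag{9}$$

The rescaled shares were at most $\frac23$, so they now lie in $(0,\frac89]$. Thus every agent has total load $1$, and all shares are at most $1$. It follows that $\sum_jy_{ij}\ge1$, so $y\in\mathcal P$.

### 5.3 The value of the witness

Fix an agent $i$, and drop the subscript $i$ from $s,q,\Delta,\lambda,A,B$. For a piece $\pi$ of this agent, let $y_\pi$ be its mass, $\sigma_\pi$ its share after rescaling, and $v_\pi$ the agent's value for its item. Let
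$$b_\pi=\inf_{u>0}\big[\Omega_\lambda(u)-\sigma_\pi\ln(u/\sigma_\pi)\big].$$
For every $m>0$,
$$g_i^\lambda(y,m)\ge\ln m-e^{\lambda-1}+\sum_\pi y_\pi\Big(\sigma_\pi\ln\frac{v_\pi}{m\sigma_\pi}+b_\pi\Big).$$
Since $\sum_\pi y_\pi\sigma_\pi=1$, the terms in $\ln m$ cancel. Hence
$$G_i^\lambda(y)\ge\sum_\pi y_\pi\sigma_\pi\ln\frac{v_\pi}{\sigma_\pi}+\sum_\pi y_\pi b_\pi-e^{\lambda-1}.\tag{10}$$
We bound the expectation of each term.

**First term.** Each piece created by an arc $a$ has expected mass $\nu_a/2$. So without rescaling, the first term would have expectation $\frac12f_i+\frac12\ln v_i(O_i)$.

Before rescaling, all the pieces to be rescaled have the same deterministic ratio $R$ of value to share. It is $v_i(O_i)$ if $q=1$, and $h_i$ if $q=0$. Rescaling changes their contribution from $\Delta B\ln R$ to $\Delta A\ln R-\Delta A\ln(A/B)$. By (9),
$$\mathbb E\sum_\pi y_\pi\sigma_\pi\ln\frac{v_\pi}{\sigma_\pi}\ge\frac12f_i+\frac12\ln v_i(O_i)-0.00146\,\Delta.\tag{11}$$

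**Second term.** We divide the pieces into three classes and apply Lemma 5.

1. *Old pieces at the large node.* Their shares exceed $2/3$, so $b_\pi\ge0$.

2. *New pieces, when $q=0$.* These are not rescaled. One item $j^*\in O_i$ has $\tau_{j^*}>2/3$, and its pieces have $b_\pi\ge(1-\tau_{j^*})/9$. The pieces of any other $j\in O_i$ have $b_\pi\ge\lambda\tau_j\ge-\tau_j/9$. For each item of $O_i$, the new pieces have expected total mass $\frac12$. Since $\sum_{j\in O_i}\tau_j=1$, this class has nonnegative expected contribution.

3. *Old pieces at the small node and, when $q=1$, all new pieces.* Their shares are at most $8/9$, so $b_\pi\ge\lambda\sigma_\pi$. Their total load is $L=qs+\Delta A$. By (9), $\mathbb EL=(s+q)/2$ and $\mathbb E[\xi_iL]\ge\Delta/16$.

Recalling that $\lambda=\alpha\xi_i+\beta(2s-1)$, we get
$$\mathbb E\sum_\pi y_\pi b_\pi\ge\mathbb E[\lambda L]\ge\frac{\alpha\Delta}{16}+\frac\beta2(2s-1)(s+q).\tag{12}$$

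**Third term.** We have $\mathbb Ee^{\lambda-1}=Ce^{\beta(2s-1)}$, where
$$C=e^{-1}\cosh\alpha\in(0.369057,\ 0.369058).$$

**Adding the terms.** The constants satisfy $\alpha/16-0.00146=\beta/2$. For both $q=0$ and $q=1$,
$$|q-s|+(2s-1)(s+q)=2s^2 .$$
So (10)–(12) give
$$\mathbb E\,G_i^\lambda(y)\ge\frac12f_i+\frac12\ln v_i(O_i)+\beta s^2-Ce^{\beta(2s-1)} .$$

Put $t=2s-1\in[-1,1]$. Using $e^{\beta t}\le1+\beta t+\beta^2t^2$, we obtain
$$\begin{aligned}\beta s^2-Ce^{\beta t}&\ge-C+\beta\Big[\frac14+\Big(\frac12-C\Big)t+\Big(\frac14-C\beta\Big)t^2\Big]\\&\ge-C+\beta\Big[\frac14-0.131\,|t|+0.247\,t^2\Big]\\&\ge-C+\beta\Big[\frac14-\frac{0.131^2}{4\cdot0.247}\Big]\\&\ge-0.369058+0.00708\cdot0.2326\ >\ -0.367412 .\end{aligned}$$
This proves (8).

### 5.4 Conclusion

Multiply (8) by $w_i$, sum over the agents, and use Fact 2. For some $\xi\in\Xi$, the witness $y(\xi)\in\mathcal P$ then satisfies
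$$\sum_iw_iG_i^{\lambda_i}(y(\xi))\ge\ln\mathrm{OPT}-\varepsilon/2-0.367412 .$$
Proposition 3 and the last step of the algorithm each lose at most $\varepsilon$. So the returned allocation satisfies
$$\ln\mathrm{NSW}\ge\ln\mathrm{OPT}-0.367415 .$$
Since $\ln1.444=0.3674170\ldots$, Theorem 1 follows. ∎

**Remark.** The theorem is consistent with the integrality gap in [3]. Inequality (8) compares the output with the average of the relaxation value and $\ln\mathrm{OPT}$, rather than with the relaxation value alone. The proof uses integrality through the fact that each $q_i$ is $0$ or $1$. This gives an agent with $s_i\approx1/e$ room to move.
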